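\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
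\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Convolution and category $\cO$ for matroids}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
We prove that the Kazhdan-Lusztig basis of the M\"obius algebra of any matroid multiplies with non-negative
structure coefficients, provided that the parameters of the two factors are multiplied as well.
These coefficients are polynomials in two variables that specialize to Kazhdan-Lusztig polynomials.
The proof identifies the intersection cohomology modules of a matroid with the tilting modules of an explicit
finite dimensional algebra, and shows that they are closed under a tensor product. Ringel duality then produces
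a Koszul highest weight category in which Kazhdan-Lusztig polynomials count simple modules in Verma modules.
For complex arrangements, the product comes from a non-algebraic convolution map, for which we
prove a decomposition theorem. This supplies the convolution product and the category $\cO$ that were missing from
the theory of Elias, Proudfoot, and Wakefield, and replaces their false positivity conjecture with a theorem.
\end{quote}}

\section{Introduction}
The purpose of this paper is to construct the multiplicative and representation-theoretic parts of
Kazhdan-Lusztig theory for matroids. To explain what is wanted, we first recall what these parts
look like for a finite Weyl group $W$ \cite{KL}.

\begin{itemize}
\item {\bf Combinatorics:} A product of two elements of the Kazhdan-Lusztig basis of the Hecke algebra
expands in that basis with non-negative coefficients.
\item {\bf Algebra:} This happens because the basis elements are the indecomposable objects of a monoidal category,
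that of Soergel bimodules. The explanation extends to all Coxeter groups \cite{EW}.
\item {\bf Representation theory:} Kazhdan-Lusztig polynomials count the composition factors of Verma modules
in category $\cO$ \cite{BB,BK}. This category is Koszul, and can be recovered from the intersection cohomology
modules of Schubert varieties \cite{Soergel,BGS}.
\item {\bf Geometry:} The product comes from convolution of sheaves, and a convolution of intersection cohomology
sheaves is a direct sum of shifted intersection cohomology sheaves.
\end{itemize}

Elias, Proudfoot, and Wakefield \cite{EPW} defined the Kazhdan-Lusztig polynomial $P_M(t)$ of a matroid $M$
and conjectured that its coefficients are non-negative and log concave. Braden, Huh, Matherne, Proudfoot, and Wang
\cite{BHMPW} proved non-negativity by constructing the intersection cohomology module $\IH(M)$; see
\cite{AHL,Coron} for other approaches and \cite{BP} for a survey. Cheng and Liu \cite{CL} disproved log concavity.

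The four features above have been harder to find. In \cite[\S 4]{EPW}, the role of the Hecke algebra is given to a
deformation $E_q(M)$ of the M\"obius algebra, and its structure coefficients are conjectured to be non-negative.
That conjecture fails already for the uniform matroid of rank 4 on 6 elements \cite[\S 4.6]{EPW}.
The same paper points out the absence of a convolution product, and asks for a counterpart of category $\cO$,
perhaps obtained by modifying the category of representations of the lattice of flats \cite[\S 1 and Remark 1.2]{EPW}.

Our approach is to leave the multiplication undeformed and let the parameter vary.
Let $\ep_F$ be the standard basis of the M\"obius algebra, with $\ep_F\ep_G=\ep_{F\wedge G}$.
Let $P_{FG}(t)$ be the Kazhdan-Lusztig polynomial of the interval $[F,G]$ in the lattice of flats, and put
$$x_G(t):=\sum_{F\leq G}t^{\rk F}P_{FG}(t)\,\ep_F.$$
Each of the four features then has a counterpart. The first three hold for every matroid.

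\begin{itemize}
\item {\bf Combinatorics:} We have
$$x_F(s)\,x_G(t)=\sum_H C_{FG}^H(s,t)\,x_H(st)\qquad\text{with}\qquad C_{FG}^H(s,t)\in\N[s,t]$$
(Theorem \ref{positivity}). Every Kazhdan-Lusztig polynomial is obtained from one of these
coefficients by setting $t=0$ and reversing the result (Proposition \ref{edge}).
\item {\bf Algebra:} The elements $x_G$ are the characters of the indecomposable tilting modules of a
quasi-hereditary algebra defined by two families of relations (Theorem \ref{tilting}).
Tilting modules are closed under a tensor product that lifts the multiplication (Theorem \ref{tensor}).
\item {\bf Representation theory:} There is a Koszul highest weight category $\cO(M)$ with simple objects indexed by flats.
Kazhdan-Lusztig polynomials count the composition factors of its Verma modules,
and characteristic polynomials count the extensions between them (Theorem \ref{O}).
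\item {\bf Geometry:} The Schubert variety $Y_1$ of a complex arrangement belongs to a family of
compact spaces with multiplication maps $Y_m\times Y_n\to Y_{m+n}$. The decomposition theorem holds for these maps,
with multiplicities $C_{FG}^H(t^m,t^n)$ (Theorem \ref{decomposition}).
\end{itemize}

\begin{remark}
Up to normalization, the elements $x_G(t)$ form the canonical basis that Braden and Vysogorets \cite{BV} introduced
in a module with no multiplication; see also \cite{BFMN}. The closest precedent for Theorem \ref{tilting}
is the recent characterization of $\IH(M)$ as a parity module \cite{parity}, and we do not claim the idea of
characterizing $\IH(M)$ intrinsically. Our contribution is the ambient abelian category, its tensor product,
and their consequences. The strategy of proving positivity by tensoring filtered modules is borrowed from
the theory of algebraic groups \cite{Donkin93}. Other highest weight categories have been attached
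to matroids in \cite{BM} and to oriented matroids in \cite{KM}. Those come from hypertoric geometry, and
their simple objects are indexed differently from ours.
\end{remark}

\begin{remark}
We use the main results of \cite{BHMPW} to compute the characters of tilting modules, so we do not obtain an
independent proof that $P_M(t)\in\N[t]$. Nor do we give a counting rule for the coefficients of $C_{FG}^H(s,t)$.
Finally, our product differs from that of $E_q(M)$. Some change is unavoidable, since negative structure
coefficients cannot be multiplicities of direct summands.
\end{remark}

The paper is arranged according to the list above. Section \ref{sec:comb} (Combinatorics) defines
the structure coefficients and computes them in small rank. Section \ref{sec:alg} (Algebra) introduces
the category on which everything rests and proves positivity. Sections \ref{sec:rep} (Representation theory)
and \ref{sec:geom} (Geometry) both depend on Section \ref{sec:alg}, and may be read in either order.

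\section{Combinatorics}\label{sec:comb}
In this section we state the positivity theorem, relate it to the non-negativity of Kazhdan-Lusztig
polynomials, and work out some examples.

\subsection{Definition}
Fix a loopless matroid $M$ on a finite set $\cI$, with lattice of flats $L$. We use the notation of \cite{EPW}:
the minors $M_G$, $M^F$, and $M^F_G$ have lattices $[\emptyset,G]$, $[F,\cI]$, and $[F,G]$.
For $F\leq G$, put
$$\rho_{FG}:=\rk G-\rk F,\qquad P_{FG}(t):=P_{M^F_G}(t),\qquad
Z_{FG}(t):=\sum_{F\leq K\leq G}t^{\rho_{FK}}P_{KG}(t).$$
Both polynomials are declared to be zero if $F\not\leq G$. For $F\leq G$, we will use the facts that
$P_{FF}(t)=1$, that $P_{FG}(0)=1$, that $\deg P_{FG}(t)<\rho_{FG}/2$ if $F<G$ \cite[2.2 and 2.11]{EPW}, and that
\begin{equation}\label{palindrome}
t^{\rho_{FG}}Z_{FG}(t^{-1})=Z_{FG}(t)
\end{equation}
\cite{PXY}. The polynomial $Z_M(t):=Z_{\emptyset\cI}(t)$ is the {\bf $Z$-polynomial} of $M$.

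The {\bf M\"obius algebra} $E(M)$ has $\Z$-basis $\{\ep_F\mid F\in L\}$ and product $\ep_F\ep_G=\ep_{F\wedge G}$.
It has a second basis of orthogonal idempotents $e_K$, determined by $\ep_F=\sum_{K\leq F}e_K$ \cite{Solomon}.
The elements
\begin{equation}\label{basis}
x_G(t)=\sum_{F\leq G}t^{\rk F}P_{FG}(t)\,\ep_F=\sum_{K\leq G}t^{\rk K}Z_{KG}(t)\,e_K
\end{equation}
form a basis of $E(M)[t,t^{-1}]$, which we call the {\bf Kazhdan-Lusztig basis}.

\begin{lemma}\label{exists}
There are unique polynomials $C_{FG}^H(s,t)\in\Z[s,t]$ such that
$$x_F(s)\,x_G(t)=\sum_HC_{FG}^H(s,t)\,x_H(st).$$
They vanish unless $H\leq F\wedge G$.
\end{lemma}

\begin{proof}
Comparing coefficients of $e_K$, we see that the identity is equivalent to the system
\begin{equation}\label{system}
Z_{KF}(s)\,Z_{KG}(t)=\sum_{H\geq K}Z_{KH}(st)\,C_{FG}^H(s,t)\qquad\text{for all $K\in L$.}
\end{equation}
This system is unitriangular, and its left-hand side vanishes unless $K\leq F\wedge G$.
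\end{proof}

We can now state our first main result, which will be proved in Subsection \ref{sec:tensor}.

\begin{theorem}\label{positivity}
For every matroid $M$ and all flats $F,G,H$, we have $C_{FG}^H(s,t)\in\N[s,t]$.
\end{theorem}

The non-negativity conjecture \cite[2.3]{EPW} is the case $t=0$, $G=\cI$ of this statement.

\begin{proposition}\label{edge}
For $H\leq F$, we have $C_{F\cI}^H(s,0)=s^{\rho_{HF}}P_{HF}(s^{-1})$.
\end{proposition}

\begin{proof}
At $t=0$, Equation \eqref{system} reads $Z_{KF}(s)=\sum_{H\geq K}C_{F\cI}^H(s,0)$.
By \eqref{palindrome}, we also have $Z_{KF}(s)=\sum_{K\leq H\leq F}s^{\rho_{HF}}P_{HF}(s^{-1})$.
Now apply M\"obius inversion.
\end{proof}

\subsection{Examples}
We write $C_M(s,t):=C_{\cI\cI}^\emptyset(s,t)$. By \eqref{system}, we have $C_{\cI\cI}^H=C_{M^H}$, and therefore
\begin{equation}\label{recursion}
Z_M(s)\,Z_M(t)=\sum_HZ_{M_H}(st)\,C_{M^H}(s,t).
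\end{equation}

\begin{example}
If $M$ is Boolean, then $Z_{KF}(s)=(1+s)^{|F\smallsetminus K|}$. Since $(1+s)(1+t)=(1+st)+(s+t)$, we obtain
$$C_{FG}^H(s,t)=(1+s)^{|F\smallsetminus G|}(1+t)^{|G\smallsetminus F|}(s+t)^{|(F\cap G)\smallsetminus H|}
\qquad\text{for $H\subset F\cap G$.}$$
\end{example}

\begin{example}\label{rank3}
In rank 1, we have $C_M=s+t$. In rank 2 with $n$ atoms, we have $C_M=s^2+t^2+n(n-1)st$.
Now let $M$ have rank 3, with $n$ points (flats of rank 1), $h$ lines (flats of rank 2),
$f$ incident point-line pairs, and $b$ ordered pairs of disjoint lines. Then $Z_M(t)=1+ht+ht^2+t^3$,
and \eqref{recursion} gives
$$C_M=s^3+t^3+(h-n)(s^2+t^2)(1+st)+(h^2-f)\,st(s+t)+b\,st(1+st).$$
\end{example}

\begin{example}
Let $M$ be uniform of rank 4 on 6 elements, for which positivity fails in $E_q(M)$.
Here $Z_M(t)=1+20t+45t^2+20t^3+t^4$. Writing $z=st$, we find that
$$C_M=s^4+t^4+14(1+z)(s^3+t^3)+310z(s^2+t^2)+360z(1+z)(s+t)+20z+1260z^2+20z^3.$$
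\end{example}

\begin{remark}
Theorem \ref{positivity} becomes false if every $P_{FG}(t)$ in \eqref{basis} is replaced by 1.
For the uniform matroid of rank 3 on 4 elements, the coefficient of $st$ in $C_M$ is $36-6-24=6$,
and after the replacement it would be $16-4-24=-12$.
\end{remark}

\section{Algebra}\label{sec:alg}
In this section we define a highest weight category with a tensor product, identify its tilting objects,
and prove Theorem \ref{positivity}. All vector spaces are finite dimensional over $\Q$.

\subsection{Mackey modules}
For flats $G,H\geq F$, define the {\bf defect}
$$\delta_F(G,H):=\rk G+\rk H-\rk F-\rk(G\vee H).$$
It is non-negative by semimodularity. If $F\leq G\leq G'$ and $F\leq H$, then
\begin{equation}\label{cocycle}
\delta_F(G',H)=\delta_F(G,H)+\delta_G(G',G\vee H),
\end{equation}
so the left-hand side vanishes if and only if both terms on the right do.

A {\bf Mackey module} $V$ consists of a vector space $V_F$ for each flat $F$, along with maps
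$u_{FG}:V_F\to V_G$ and $d_{FG}:V_G\to V_F$ for each pair $F\leq G$, subject to two axioms.
\begin{enumerate}
\item[(M1)] We have $u_{FF}=d_{FF}=\operatorname{id}$. For $F\leq G\leq H$, we have
$u_{GH}u_{FG}=u_{FH}$ and $d_{FG}d_{GH}=d_{FH}$.
\item[(M2)] For $G,H\geq F$, we have
$$u_{FH}\,d_{FG}=\begin{cases}d_{H,G\vee H}\,u_{G,G\vee H}&\text{if $\delta_F(G,H)=0$,}\\0&\text{otherwise.}\end{cases}$$
\end{enumerate}
The name reflects the resemblance of (M2) to the double coset formula.
Mackey modules are the modules over an algebra $B$, presented by these generators and relations.
The axioms show that $B$ is spanned by the products $d_{GK}u_{FK}$, so it is finite dimensional.
We grade $B$ by placing $u_{FG}$ and $d_{FG}$ in degree $\rho_{FG}$. Its degree zero part is $\Q^L$,
so there is one simple module for each flat $F$, consisting of a copy of $\Q$ at $F$.

If $V$ is graded, then $V\langle j\rangle$ denotes $V$ with all degrees raised by $j$,
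and $\dim_q$ denotes graded dimension. We always take $\Hom$ and $\Ext$ in the ungraded category;
they inherit gradings when their arguments are graded. The {\bf dual} $DV$ has $(DV)_F=V_F^*$, with
$u$ the transpose of $d$ and $d$ the transpose of $u$. Duality negates degrees and fixes the simple modules.
The {\bf stalk} and {\bf costalk} of $V$ at $F$ are
$$\St_F(V):=V_F\Big/\sum_{G>F}d_{FG}(V_G)\qquad\text{and}\qquad\Co_F(V):=\bigcap_{G>F}\ker u_{FG}.$$
Note that $\Co_F(DV)=\St_F(V)^*$.

\subsection{Standard modules}
A {\bf representation} of $L$ is a collection of vector spaces $U_F$ equipped only with maps $u_{FG}$ satisfying (M1).
Given a representation $U$, put
$$\Ind(U)_F:=\bigoplus_{K\geq F}U_K.$$
Let $d_{FG}$ be the evident inclusion. Let $u_{FH}$ send $a\in U_K$ to $u_{K,K\vee H}(a)\in U_{K\vee H}$
if $\delta_F(K,H)=0$, and to zero otherwise.

\begin{lemma}\label{induction}
These formulas define a Mackey module. The functor $\Ind$ is exact and left adjoint to the functor that forgets
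the maps $d_{FG}$. In particular, it takes projectives to projectives.
\end{lemma}

\begin{proof}
Let $a\in U_K$. For $F\leq H\leq H'$, each of $u_{HH'}u_{FH}(a)$ and $u_{FH'}(a)$ is defined to be
either $u_{K,K\vee H'}(a)$ or zero, and the conditions agree because
$\delta_F(H',K)=\delta_F(H,K)+\delta_H(H',H\vee K)$. The rest of (M1) is clear.
Axiom (M2) follows in the same way from \eqref{cocycle} with $G'=K$. Exactness is immediate.

The summands $U_F\subset\Ind(U)_F$ form a subrepresentation isomorphic to $U$, which generates $\Ind(U)$.
Thus a map of representations $\varphi:U\to V$ has at most one extension to $\Ind(U)$, sending
$a\in U_K\subset\Ind(U)_F$ to $d_{FK}\varphi(a)$. This formula commutes with $d$ by (M1) and with $u$ by (M2).
\end{proof}

The {\bf standard module} $\Delta(G)$ is induced from the simple representation at $G$. Explicitly,
$\Delta(G)_F=\Q$ for $F\leq G$ and is zero otherwise; the maps $d$ between nonzero spaces are identities,
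and $u_{FH}=0$ for all $F<H$. We place $\Delta(G)_F$ in degree $\rho_{FG}$. By adjunction,
\begin{equation}\label{costalk}
\Hom(\Delta(G),V)=\Co_G(V).
\end{equation}
The {\bf costandard module} is $\nabla(G):=D\Delta(G)$.

\begin{proposition}\label{qh}
The algebra $B$ is quasi-hereditary for the order on $L$, with standard modules $\Delta(G)$ and costandard modules $\nabla(G)$.
\end{proposition}

\begin{proof}
Let $U^F$ be the projective representation with a copy of $\Q$ at each flat $K\geq F$, and put $\Pi(F):=\Ind(U^F)$.
Then $\Hom(\Pi(F),V)=V_F$, so $\Pi(F)$ is the projective cover of the simple module at $F$.
Inducing a composition series of $U^F$ gives a surjection $\Pi(F)\to\Delta(F)$ whose kernel is filtered by the
modules $\Delta(K)$ with $K>F$. The composition factors of $\Delta(F)$ other than its head are indexed by flats $K<F$.
These are the defining conditions. Since $D$ fixes simple modules, it exchanges standard and costandard modules.
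\end{proof}

A module is {\bf $\Delta$-filtered} if it has a filtration whose subquotients are standard,
{\bf $\nabla$-filtered} if it has one whose subquotients are costandard, and {\bf tilting} if it has both.
We will need the following general facts about quasi-hereditary algebras; see \cite{Ringel} or \cite[Appendix]{Donkin98}.
\begin{enumerate}
\item[(R1)] The group $\Ext^n(\Delta(F),\nabla(G))$ is $\Q$ if $n=0$ and $F=G$, and is zero otherwise.
\item[(R2)] For each $G$, there is a unique indecomposable tilting module whose standard subquotients are one copy of
$\Delta(G)$ and various $\Delta(F)$ with $F<G$. Every tilting module is a direct sum of these.
\item[(R3)] Each $\nabla(G)$ has a finite resolution by tilting modules.
\item[(R4)] If $T$ is the sum of the indecomposable tilting modules, then the {\bf Ringel dual} $\End(T)$
is quasi-hereditary for the opposite order. Its standard right modules are the modules $\Hom(T,\nabla(F))$, and
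$\Hom(T,-)$ preserves all $\Ext$ groups between $\nabla$-filtered modules.
\end{enumerate}
The next lemma detects standard filtrations by counting dimensions.

\begin{lemma}\label{count}
Let $V$ be a graded Mackey module with $\dim V_F=\sum_{G\geq F}\dim\St_G(V)$ for all $F$.
Then $V$ has a graded filtration with subquotients $\St_G(V)\otimes\Delta(G)$, one for each flat $G$.
\end{lemma}

\begin{proof}
List the flats as $G_1,\ldots,G_N$ in order of weakly decreasing rank. Let $V^j_F$ be the sum of the spaces
$d_{FG_k}(V_{G_k})$ over all $k\leq j$ with $G_k\geq F$, so that $V^0=0$ and $V^N=V$.
The maps $d$ preserve $V^j$. If $H>F$ and $\delta_F(G_k,H)=0$, then $\rk(G_k\vee H)>\rk G_k$,
so (M2) shows that $u_{FH}$ carries $V^j$ into $V^{j-1}$. Thus each $V^j$ is a submodule.
The quotient $V^j/V^{j-1}$ is generated by its component at $G_j$, which is equal to $\St_{G_j}(V)$ and is killed by
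$u_{G_jH}$ for all $H>G_j$. By \eqref{costalk}, we get a surjection
$\St_{G_j}(V)\otimes\Delta(G_j)\to V^j/V^{j-1}$. The hypothesis forces all of these surjections to be isomorphisms.
\end{proof}

\subsection{Tilting modules}
The {\bf graded M\"obius algebra} $\HH(M)$ has a basis $\{y_F\mid F\in L\}$, with $y_F$ in degree $\rk F$.
The product $y_Fy_G$ is $y_{F\vee G}$ if $\delta_\emptyset(F,G)=0$, and zero otherwise.
Let $\mathfrak m$ be its ideal of positive degree elements. There is a surjection $\HH(M)\to\HH(M_G)$
that kills $y_K$ for $K\not\leq G$, and a surjection $\HH(M)\to\HH(M^F)$ that takes $y_K$ to the
basis element indexed by $K\vee F$ if $\delta_\emptyset(K,F)=0$, and to zero otherwise.
We use them to regard modules over $\HH(M_G)$ and $\HH(M^F)$ as modules over $\HH(M)$.
The following is our only Hodge-theoretic input in this section.

\begin{theorem}[{\cite[Theorems 1.6 and 1.9, and \S 6]{BHMPW}}]\label{IH}
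Each loopless matroid $M$ has an indecomposable graded $\HH(M)$-module $\IH(M)$ with the following properties.
\begin{enumerate}
\item There is a non-degenerate symmetric bilinear form on $\IH(M)$, pairing degree $k$ with degree $\rk M-k$,
for which every $y_F$ is self-adjoint.
\item The Poincar\'e polynomials of $\IH(M)$ and $\IH(M)/\mathfrak m\IH(M)$ are $Z_M(t)$ and $P_M(t)$.
\item For each flat $F$, the graded $\HH(M)$-module $y_F\IH(M)$ is isomorphic to $\IH(M^F)$ with degrees raised by $\rk F$.
\end{enumerate}
\end{theorem}

If $F\leq G$, we may choose a flat $G'$ of rank $\rho_{FG}$ with $F\vee G'=G$, and then $y_G=y_Fy_{G'}$.
For any $\HH(M)$-module $N$, we may therefore define
$$R(N)_F:=y_FN,\qquad d_{FG}(y_Ga):=y_Ga,\qquad u_{FG}(y_Fa):=y_Ga.$$

\begin{lemma}\label{R}
This construction is a fully faithful functor from $\HH(M)$-modules to Mackey modules.
\end{lemma}

\begin{proof}
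Axiom (M1) is clear. For (M2), we have
$u_{FH}d_{FG}(y_Ga)=u_{FH}(y_Fy_{G'}a)=y_Hy_{G'}a$.
Since $H\vee G'=H\vee G$, the product $y_Hy_{G'}$ equals $y_{G\vee H}$ if $\delta_F(G,H)=0$ and vanishes otherwise.
The maps $u_{\emptyset F}$ are surjective, so a morphism $R(N)\to R(N')$ is determined by its component $N\to N'$
at $\emptyset$. This component commutes with $y_F=d_{\emptyset F}u_{\emptyset F}$, and every
$\HH(M)$-linear map arises in this way.
\end{proof}

Put $T(G):=R(\IH(M_G))$, and give the elements of $y_F\IH^k(M_G)\subset T(G)_F$ degree $2k-\rho_{FG}$.
With this convention, $u_{FH}$ and $d_{FH}$ both have degree $\rho_{FH}$. For $F\leq G$, let
$$p_{FG}(q):=q^{\rho_{FG}}P_{FG}(q^{-2}),$$
and let $p_{FG}(q)=0$ otherwise. Note that $p_{GG}(q)=1$, and that $p_{FG}(q)\in q\Z[q]$ when $F<G$.

\begin{theorem}\label{tilting}
The module $T(G)$ is the indecomposable tilting module indexed by $G$. It is self-dual as a graded module, and
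for all $F\leq G$,
$$\dim_qT(G)_F=q^{-\rho_{FG}}Z_{FG}(q^2)\qquad\text{and}\qquad\dim_q\Co_FT(G)=p_{FG}(q).$$
It has a graded filtration in which the multiplicity of $\nabla(F)\langle j\rangle$ is the coefficient of $q^j$ in $p_{FG}(q)$.
\end{theorem}

\begin{proof}
Let $N=\IH(M_G)$. If $F\not\leq G$, then $y_FN=0$, so suppose that $F\leq G$. The first formula follows from
parts 2 and 3 of Theorem \ref{IH}. Since $\mathfrak my_F$ is spanned by the elements $y_K$ with $K>F$, we have
$\St_FT(G)=y_FN/\mathfrak my_FN$, and the same two parts give
$$\dim_q\St_FT(G)=q^{-\rho_{FG}}P_{FG}(q^2)=p_{FG}(q^{-1}).$$
The identity $Z_{FG}(1)=\sum_{K\geq F}P_{KG}(1)$ is the hypothesis of Lemma \ref{count}, so $T(G)$ is
$\Delta$-filtered, with graded multiplicities $p_{FG}(q^{-1})$.

Define a form on $y_FN$ by $(y_Fa,y_Fb)_F:=(a,y_Fb)$. It is well-defined, symmetric, and non-degenerate because $y_F$ is self-adjoint,
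and it pairs opposite degrees of $T(G)_F$. For $F\leq H$,
$$\big(u_{FH}(y_Fa),\,y_Hb\big)_H=(a,y_Hb)=\big(y_Fa,\,d_{FH}(y_Hb)\big)_F.$$
Hence $T(G)\cong DT(G)$. Dualizing gives the costandard filtration and the formula for costalks.
Finally, $T(G)$ is indecomposable by Lemma \ref{R}.
\end{proof}

\subsection{Tensor products}\label{sec:tensor}
The {\bf tensor product} of two Mackey modules is given by
$$(V\otimes W)_F:=V_F\otimes W_F,$$
with structure maps $u_{FG}\otimes u_{FG}$ and $d_{FG}\otimes d_{FG}$. Each axiom says either that two composites agree or
that one composite vanishes, so $V\otimes W$ is again a Mackey module. If one keeps only one of the two families of maps,
this is the product used by Baclawski to categorify the M\"obius algebra \cite{Baclawski}.

A {\bf grading of level $m$} on a Mackey module is one for which $u_{FG}$ and $d_{FG}$ have degree $m\rho_{FG}$.
Multiplying all degrees in $T(G)$ by $m$ gives a module $T_m(G)$ of level $m$.
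Levels add under tensor product, which is why the parameters multiply in Theorem \ref{positivity}.

\begin{theorem}\label{tensor}
A tensor product of tilting modules is tilting. For all $m,n\geq1$, the graded module $T_m(F)\otimes T_n(G)$
is a direct sum of modules of the form $T_{m+n}(H)\langle j\rangle$.
\end{theorem}

\begin{proof}
A flat lies below both $F$ and $G$ if and only if it lies below $F\wedge G$. The explicit description of
standard modules, together with its dual, therefore gives
$$\Delta(F)\otimes\Delta(G)\cong\Delta(F\wedge G)\qquad\text{and}\qquad\nabla(F)\otimes\nabla(G)\cong\nabla(F\wedge G)$$
as ungraded modules. Since the tensor product is exact in each variable, it preserves both the class of $\Delta$-filtered modules
and the class of $\nabla$-filtered modules. This proves the first statement.

Over a finite dimensional graded algebra, an indecomposable graded module remains indecomposable when its grading is
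forgotten, and its grading is unique up to isomorphism and shift \cite{GG}. Apply this to $B$ with its degrees multiplied
by $m+n$. The second statement then follows from (R2) and Theorem \ref{tilting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positivity}]
For a module $V$ of level $m$, define its {\bf character}
$$\ch V:=\sum_Kq^{m\rk K}\dim_q(V_K)\,e_K\in E(M)[q,q^{-1}].$$
Since the $e_K$ are orthogonal idempotents, $\ch(V\otimes W)=\ch V\cdot\ch W$. By Theorem \ref{tilting} and \eqref{basis},
\begin{equation}\label{character}
\ch T_m(G)=q^{-m\rk G}\,x_G(q^{2m}).
\end{equation}
Theorem \ref{tensor} thus expresses $x_F(q^{2m})\,x_G(q^{2n})$ as a combination of the linearly independent
elements $x_H(q^{2m+2n})$ with coefficients in $\N[q,q^{-1}]$. These coefficients must be $C_{FG}^H(q^{2m},q^{2n})$.
Take $m=1$, and take $n$ larger than the degree of $C_{FG}^H(s,t)$ in $s$. Distinct monomials of $C_{FG}^H(s,t)$ then
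specialize to distinct powers of $q$, so all of their coefficients are non-negative.
\end{proof}

Evaluating Theorem \ref{tensor} at the empty flat gives a statement that does not mention Mackey modules.

\begin{corollary}
Let each $y_K$ act on $\IH(M_F)\otimes\IH(M_G)$ by $y_K\otimes y_K$. As an ungraded $\HH(M)$-module,
this tensor product is a direct sum of the modules $\IH(M_H)$, with multiplicities $C_{FG}^H(1,1)$.
\end{corollary}

\section{Representation theory}\label{sec:rep}
In this section we define the category $\cO(M)$ and prove the analogues of the Kazhdan-Lusztig conjecture
and of the Koszulity theorem.

\subsection{Category $\cO$}
Let $T:=\bigoplus_GT(G)$, and consider the graded algebra
$$A:=\End(T)\cong\End_{\HH(M)}\Big(\bigoplus_G\IH(M_G)\Big),$$
where the isomorphism comes from Lemma \ref{R}. We define $\cO(M)$ to be the category of finite dimensional
graded right $A$-modules, in imitation of Soergel's description of the principal block of category $\cO$ \cite{Soergel}.
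Its indecomposable projectives are the shifts of the modules $\sP(G):=\Hom(T,T(G))$, and we write $\sL(G)$ for the simple
head of $\sP(G)$. The {\bf Verma modules} are
$$\sV(F):=\Hom(T,\nabla(F)).$$
Recall that the {\bf inverse Kazhdan-Lusztig polynomials} $Q_{FG}(t)$ of Gao and Xie \cite{GX} are characterized by the
property that the triangular matrices $\big(P_{FG}(t)\big)$ and $\big((-1)^{\rho_{FG}}Q_{FG}(t)\big)$ are mutually inverse.

\begin{theorem}\label{O}
For every matroid $M$, the algebra $A$ is Koszul, and it is quasi-hereditary for the opposite of the order on $L$,
with standard modules $\sV(F)$. For all $F\leq G$, the following statements hold.
\begin{enumerate}
\item Composition multiplicities and Verma multiplicities are given by
$$\sum_j\big[\sV(F):\sL(G)\langle j\rangle\big]\,q^j=\sum_j\big(\sP(G):\sV(F)\langle j\rangle\big)\,q^j=q^{\rho_{FG}}P_{FG}(q^{-2}).$$
\item The module $\sV(G)$ has a linear projective resolution, and
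$$\sum_n\dim\Ext^n\big(\sV(G),\sL(F)\big)\,q^n=q^{\rho_{FG}}Q_{FG}(q^{-2}).$$
\item Extensions between Verma modules are counted by the characteristic polynomial:
$$\sum_n(-1)^n\dim\Ext^n\big(\sV(G),\sV(F)\big)\,t^{\rho_{FG}-n}=\chi_{M^F_G}(t).$$
\item Up to scalar, there is exactly one nonzero map $\sV(G)\to\sV(F)$, and it is injective.
\end{enumerate}
\end{theorem}

Here a graded projective resolution is {\bf linear} if its $n^{\text{th}}$ term is generated in degree $n$, and
a non-negatively graded algebra with semisimple degree zero part is {\bf Koszul} if its simple modules in degree zero have linear resolutions.
We prove the theorem in Subsection \ref{sec:proofO}, after two lemmas.

\subsection{Linear complexes}
Let $\mu$ be the M\"obius function of $L$.

\begin{lemma}\label{ext}
The group $\Ext^n(\Delta(F),\Delta(G))$ vanishes unless $F\leq G$ and $0\leq n\leq\rho_{FG}$.
In that case it is concentrated in degree $\rho_{FG}-2n$, and its dimension is the sum of $|\mu(F,K)|$ over all
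$K\in[F,G]$ with $\rho_{FK}=n$.
\end{lemma}

\begin{proof}
Consider the minimal projective resolution of the simple representation of $L$ at $F$. It begins with $U^F$. For $K>F$,
the multiplicity of $U^K$ in its $n^{\text{th}}$ term is the reduced Betti number in degree $n-2$
of the open interval $(F,K)$ \cite{Cibils}, and no other projectives occur. By Folkman's theorem \cite{Folkman}, this number is
$|\mu(F,K)|$ if $n=\rho_{FK}$ and zero otherwise. Applying $\Ind$, we obtain a graded projective resolution of $\Delta(F)$
whose $n^{\text{th}}$ term is
$$\bigoplus_{K\geq F,\ \rho_{FK}=n}\Pi(K)\langle n\rangle^{\oplus|\mu(F,K)|},$$
where $\Pi(K)$ is generated in degree zero. The space $\Hom(\Pi(K)\langle n\rangle,\Delta(G))$ vanishes unless $K\leq G$,
and then it is a line in degree $\rho_{KG}-n=\rho_{FG}-2n$. This degree determines $n$, so the
differentials in the complex computing $\Ext$ are all zero.
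\end{proof}

Let $X$ be a bounded complex of graded modules whose terms are direct sums of modules $T(G)\langle j\rangle$.
We call $X$ {\bf minimal} if every component $T(G)\langle j\rangle\to T(G)\langle j\rangle$ of its differential is zero.
The {\bf weight} of a summand $T(G)\langle j\rangle$ of $X^n$ is $n+j$. The argument below is modeled on the
treatment of minimal Rouquier complexes in \cite{EW} and \cite[\S 8]{BHMPW}; compare also \cite{Mazorchuk}.

\begin{lemma}\label{weights}
Let $V$ be a graded Mackey module that is quasi-isomorphic to a minimal complex $X$. Suppose that
$\Ext^n(\Delta(G),V)$ lies in degrees at least $-n$ for all $G$ and $n$. Then every summand of $X$ has non-negative weight.
\end{lemma}

\begin{proof}
By (R1) and \eqref{costalk}, the complex $\Co_G(X)$ computes $\Ext^*(\Delta(G),V)$.
Let $w$ be the smallest weight that occurs. Among the summands $T(G)\langle j\rangle\subset X^n$ of weight $w$,
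choose one for which $G$ is maximal. Its costalk at $G$ is spanned by a vector $v$ of degree $j$.
By Theorem \ref{tilting}, a summand $T(H)\langle k\rangle$ contributes to $\Co_G(X)$ in degree $k$ if $H=G$,
in degrees greater than $k$ if $H>G$, and not at all otherwise.

Every summand of $X^{n-1}$ has $k\geq j+1$, so $v$ is not a coboundary. Every summand of $X^{n+1}$ has $k\geq j-1$,
so it can contribute in degree $j$ only if $H=G$ and $k=j$, or if $H>G$ and $k=j-1$. In the first case, the relevant
component of the differential vanishes by minimality. The second case is excluded by the maximality of $G$.
Thus $v$ represents a nonzero class of degree $j$ in $\Ext^n(\Delta(G),V)$, and $w=n+j\geq0$.
\end{proof}

\subsection{Multiplicities and Koszulity}\label{sec:proofO}
\begin{proof}[Proof of Theorem \ref{O}]
The quasi-hereditary structure is given by (R4) and Theorem \ref{tilting}. By self-duality and \eqref{costalk},
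\begin{equation}\label{hom}
\dim_q\Hom(T(G),\nabla(F))=\dim_q\Hom(\Delta(F),T(G))=p_{FG}(q).
\end{equation}
By (R1), the functor $\Hom(T,-)$ is exact on $\nabla$-filtered modules. It therefore carries the costandard filtration
of $T(G)$ to a Verma filtration of $\sP(G)$ with multiplicities $p_{FG}(q)$, and
$$\dim_q\Hom(T(H),T(G))=\sum_Fp_{FH}(q)\,p_{FG}(q).$$
It follows that $A$ is non-negatively graded with $A_0=\Q^L$. In particular, each $\sL(G)$ is one-dimensional, and
its graded multiplicity in $\sV(F)$ is given by \eqref{hom}. This proves part 1.

The minimal graded projective resolution of $\sV(G)$ has the form $\Hom(T,X)$ for a minimal complex $X$.
Applying $\Hom(T,-)$ to the resolution in (R3) gives another projective resolution of $\sV(G)$. The two
are homotopy equivalent, so $X$ is a graded resolution of $\nabla(G)$.
By (R1) and Lemma \ref{weights}, the weights of $X$ are non-negative.
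The dual complex $DX$ is minimal and quasi-isomorphic to $\Delta(G)$, and its weights are the negatives of those of $X$.
Since $\rho_{FG}-2n\geq-n$ whenever $n\leq\rho_{FG}$, Lemmas \ref{ext} and \ref{weights} show that these weights are also non-negative.
Hence all weights are zero, which says that the resolution is linear.

Let $a_{Fn}$ be the multiplicity of $T(F)\langle n\rangle$ in $X^{-n}$; this is the dimension of $\Ext^n(\sV(G),\sL(F))$.
In the Grothendieck group of graded Mackey modules,
$$[\nabla(G)]=\sum_{F,n}a_{Fn}(-q)^n[T(F)]\qquad\text{and}\qquad[T(G)]=\sum_Fp_{FG}(q)[\nabla(F)].$$
Inverting the second system gives $\sum_na_{Fn}(-q)^n=(-q)^{\rho_{FG}}Q_{FG}(q^{-2})$, which proves part 2.

The self-duality of the modules $T(G)$ induces a graded anti-automorphism of $A$ that fixes $A_0$ pointwise.
Thus the left standard modules of $A$ have linear resolutions as well. By a theorem of \'Agoston, Dlab, and Luk\'acs
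\cite[Theorem 1]{ADL} (see also \cite[\S 5]{BLPW}), a non-negatively graded quasi-hereditary algebra with semisimple degree zero part
is Koszul if its left and right standard modules have linear resolutions. Hence $A$ is Koszul.

By (R4) and duality,
$$\Ext^n(\sV(G),\sV(F))\cong\Ext^n(\nabla(G),\nabla(F))\cong\Ext^n(\Delta(F),\Delta(G)).$$
Since $\mu(F,K)$ has sign $(-1)^{\rho_{FK}}$, Lemma \ref{ext} gives part 3. It also shows that
$\Hom(\sV(G),\sV(F))$ is one-dimensional. This space is spanned by composition with the surjection $\nabla(G)\to\nabla(F)$,
which is an isomorphism at $\emptyset$. If a map $T\to\nabla(G)$ is killed by this composition, then it vanishes on $T_\emptyset$.
Since $T_\emptyset$ generates $T$, the map is zero. This proves part 4.
\end{proof}

Koszulity allows us to read off Kazhdan-Lusztig polynomials without reference to the grading.

\begin{corollary}
The coefficient of $t^i$ in $P_{FG}(t)$ is the multiplicity of $\sL(G)$ in
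$\operatorname{rad}^j\sV(F)/\operatorname{rad}^{j+1}\sV(F)$, where $j=\rho_{FG}-2i\geq 0$.
\end{corollary}

\begin{proof}
A Koszul algebra is generated in degrees 0 and 1 \cite[\S 2.3]{BGS}, and $\sV(F)$ is generated in degree 0.
Thus $\operatorname{rad}^j\sV(F)$ is the part of $\sV(F)$ in degrees at least $j$.
\end{proof}

\begin{example}
If $M$ has rank 1, then $A$ is the endomorphism algebra of the $\Q[y]/(y^2)$-module $\Q\oplus\Q[y]/(y^2)$,
and $\cO(M)$ is the graded principal block of category $\cO$ for $\mathfrak{sl}_2$.
If $M$ is uniform of rank 3 on 4 elements, then $P_M(t)=1+2t$, and the radical layers of $\sV(\emptyset)$ are
$$\sL(\emptyset),\qquad\sL(\cI)^{\oplus2}\oplus\bigoplus_{\rk F=1}\sL(F),\qquad\bigoplus_{\rk F=2}\sL(F),\qquad\sL(\cI).$$
\end{example}

\begin{remark}
Part 1 of Theorem \ref{O} says that $[\sV(F)]=\sum_{G\geq F}p_{FG}(q)[\sL(G)]$, which is exactly the change of basis
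in \cite[\S 4.2]{EPW}. Part 2 should be compared with the interpretation of $Q_{FG}(t)$ by Rouquier complexes in \cite{BHMPW}.
Since characteristic polynomials play the role of $R$-polynomials, part 3 is the matroid version of the Gabber-Joseph conjecture,
which is false for Weyl groups \cite{Boe}.
\end{remark}

\section{Geometry}\label{sec:geom}
In this section we assume that $M$ is representable over $\C$, and we realize our product by convolution of sheaves.

\subsection{The convolution map}
Let $\cA$ be an arrangement representing $M$, given by nonzero linear forms $\{a_i\mid i\in\cI\}$ that span the dual of a
complex vector space $V$. For each flat $F$, let $V^F:=\bigcap_{i\in F}\ker a_i$ and $V_F:=V/V^F$.
These spaces carry arrangements $\cA^F$ and $\cA_F$ representing $M^F$ and $M_F$.

For $m\geq1$, the forms $a_i$ embed $V\otimes\C^m$ in $(\C^m)^\cI$. Write $S^{2m}=\C^m\cup\{\infty\}$, and let
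$Y_m=Y_m(\cA)$ be the closure of $V\otimes\C^m$ in $(S^{2m})^\cI$. This is a compact semialgebraic set.
The space $Y_1$ is the {\bf arrangement Schubert variety} of \cite{AB,HW}, which contains the reciprocal plane of \cite{EPW}
as an affine chart. Let $O_F\subset Y_m$ be the set of points whose finite coordinates are exactly those indexed by $F$.

\begin{lemma}\label{cells}
The space $Y_m$ is the disjoint union of the cells $O_F\cong V_F\otimes\C^m$, where $F$ ranges over flats.
The closure of $O_G$ is $\bigcup_{F\leq G}O_F\cong Y_m(\cA_G)$. The open set $\bigcup_{G\geq F}O_G$
is homeomorphic to $O_F\times Y_m(\cA^F)$, compatibly with cells.
\end{lemma}

\begin{proof}
If the coordinates indexed by $F$ have finite limits along a sequence in $V\otimes\C^m$, then so does every linear combination
of them. Thus the finite coordinates of a point of $Y_m$ are indexed by a flat $F$ and define an element of $V_F\otimes\C^m$.
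Conversely, lift such an element to $v\in V\otimes\C^m$, and choose $w\in V^F\otimes\C^m$ with nonzero coordinates outside of $F$.
The limit of $v+\lambda w$ as $\lambda\to\infty$ is the required point. This proves the first statement, and the second follows.

For the third, note that translation by $V\otimes\C^m$ extends to $Y_m$. The points of $Y_m$ whose coordinates in $F$ are
zero form a copy of $Y_m(\cA^F)$. If $\sigma$ is a linear section of $V\to V_F$, then $(v,z)\mapsto\sigma(v)+z$ is the
desired homeomorphism.
\end{proof}

The identification $\C^m\times\C^n=\C^{m+n}$ extends to a continuous map $S^{2m}\times S^{2n}\to S^{2m+2n}$,
taking a pair to $\infty$ if either entry is $\infty$. Applying it in each coordinate, we obtain the {\bf convolution map}
$$\pi:Y_m\times Y_n\to Y_{m+n}.$$
It is proper and associative, and it restricts to a linear surjection $O_F\times O_G\to O_{F\wedge G}$.
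In rank 1 with $m=n=1$, it is the collapse $S^2\times S^2\to S^4$. In particular, it is not a map of
algebraic varieties, and the usual decomposition theorem does not apply to it.

\subsection{Even complexes}
By a {\bf complex} on $Y_m$, or on an open union of cells, we mean an object of the bounded derived category of
sheaves of $\Q$-vector spaces whose cohomology sheaves are constant of finite rank on each cell.
By semialgebraicity and Lemma \ref{cells}, this class is preserved by Verdier duality and by the usual functors
for inclusions of locally closed unions of cells. Let $j_F$ be the inclusion of $O_F$.

Let $\IC_m(G)$ be the intersection cohomology complex of the closure of $O_G$. It is the unique complex $\cK$ supported on this
closure that restricts to $\Q$ in degree zero on $O_G$ and has the property that, for all $F<G$, the cohomology of $j_F^*\cK$ lies
in degrees less than $m\rho_{FG}$ and that of $j_F^!\cK$ lies in degrees greater than $m\rho_{FG}$.

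A complex $\cK$ is {\bf even} if all $j_F^*\cK$ and $j_F^!\cK$ have cohomology only in even degrees. In that case we choose
points $z_F\in O_F$ and put
$$\ch\cK:=\sum_{F,k}t^{m\rk F+k}\dim\HH^{2k}(\cK_{z_F})\,\ep_F.$$
For $c(t)=\sum c_kt^k\in\N[t]$, we write $c(t)\cdot\cK:=\bigoplus_k\cK[-2k]^{\oplus c_k}$.
The {\bf convolution} of complexes on $Y_m$ and $Y_n$ is $\cK*\cK':=R\pi_*(\cK\boxtimes\cK')$.

\begin{lemma}\label{even}
If $\cK$ and $\cK'$ are even, then so is $\cK*\cK'$, and $\ch(\cK*\cK')=\ch\cK\cdot\ch\cK'$.
\end{lemma}

\begin{proof}
An even complex is an iterated extension of even shifts of the sheaves $j_{F!}\Q$. Since $\pi$ is proper, we have
$j_{F!}\Q*j_{G!}\Q\cong(j_{F\wedge G})_!\Q[-2e]$, where
$$e=m\rk F+n\rk G-(m+n)\rk(F\wedge G)$$
is the complex dimension of the fibers of $O_F\times O_G\to O_{F\wedge G}$. This shows that $\cK*\cK'$ has even stalks
and the stated character. Verdier duality commutes with convolution and exchanges $j_F^*$ with $j_F^!$, which gives the other half of evenness.
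\end{proof}

The next lemma is the basic mechanism in the theory of parity sheaves \cite{JMW}. We include the proof because our spaces are not varieties.

\begin{lemma}\label{split}
Let $W'\subset W$ be open unions of cells in $Y_m$, and let $\cK$ be an even complex on $W$.
\begin{enumerate}
\item Let $\cK'$ be an even complex on $W$ that is a sum of shifts of complexes $\IC_m(H)|_W$ with $O_H\subset W'$.
If $\cK'|_{W'}$ is a direct summand of $\cK|_{W'}$, then $\cK'$ is a direct summand of $\cK$.
\item If $\IC_m(H)|_W$ is even for all $H$, then $\cK$ is a sum of even shifts of these complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
The obstruction to extending a morphism between even complexes $\cK_1$ and $\cK_2$ over one additional cell $O_F$ lies in
$\Hom(j_F^*\cK_1,j_F^!\cK_2[1])$, which vanishes because $O_F$ is contractible. Thus the inclusion and projection
over $W'$ extend to maps $\cK'\to\cK\to\cK'$. The perverse cohomology objects of $\cK'$ are semisimple, and none of their
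simple summands restricts to zero on $W'$. Since the composite is an isomorphism over $W'$, it is an isomorphism. This proves part 1.

For part 2, let $H$ be maximal with $j_H^*\cK\neq0$. Over $W'=\bigcup_{G\geq H}O_G$, the complex $\cK$ is a sum of even shifts of
$\IC_m(H)$. Split off these summands using part 1, and proceed by induction on the number of cells on which $\cK$ is nonzero.
\end{proof}

\subsection{The decomposition theorem}
We will use two known facts about $Y_1$. First, $\IC_1(G)$ is even with character $x_G(t)$ \cite[3.12]{EPW}, \cite[\S 7]{PXY}.
Second, the intersection cohomology of $Y_1$ is isomorphic to $\IH(M)$ with degrees doubled, in such a way that the class of a point in the
$i^{\text{th}}$ sphere acts by $y_i$, the basis element indexed by the closure of $\{i\}$ \cite[Theorem 14]{HW}, \cite[\S 1.3]{BHMPW}.

\begin{theorem}\label{decomposition}
For every $m\geq1$, the complex $\IC_m(G)$ is even, with character $x_G(t^m)$. For all $m,n\geq1$,
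$$\IC_m(F)*\IC_n(G)\;\cong\;\bigoplus_HC_{FG}^H(t^m,t^n)\cdot\IC_{m+n}(H).$$
\end{theorem}

\begin{proof}
The second statement follows from the first by Lemma \ref{even}, part 2 of Lemma \ref{split}, and Lemma \ref{exists}.
We prove the first by induction on $\rk M$, the case of rank zero being trivial. Let $o$ be the unique point of $O_\emptyset$,
and let $W:=Y_m\smallsetminus\{o\}$. By Lemma \ref{cells} and the inductive hypothesis, the statement holds for $G\neq\cI$,
and $\IC_m(\cI)|_W$ is even with the predicted stalks. It remains to understand $\IC_m(\cI)$ at $o$.

Let $\cK$ be the convolution of $m$ copies of $\IC_1(\cI)$. It is even, and repeated use of Theorem \ref{positivity} gives
$$\ch\cK=x_\cI(t)^m=\sum_Hc_H(t)\,x_H(t^m),\qquad\text{with $c_H(t)\in\N[t]$ and $c_\cI(t)=1$.}$$
By part 2 of Lemma \ref{split} and a comparison of stalks, $\cK|_W$ is the sum of the complexes $c_H(t)\cdot\IC_m(H)|_W$ over $H\neq\emptyset$.
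Part 1 then gives
$$\cK\cong\cK'\oplus\cK'',\qquad\text{where}\qquad\cK':=\bigoplus_{H\neq\emptyset,\cI}c_H(t)\cdot\IC_m(H),$$
and another use of part 2 shows that $\cK''|_W\cong\IC_m(\cI)|_W$.

Next we compute the natural map from the costalk of $\cK$ at $o$ to its stalk. Put $S:=T(\cI)^{\otimes m}$.
By Theorem \ref{tensor} and \eqref{character}, each monomial $t^k$ of $c_H(t)$ accounts for one summand of $S$ of the form
$T_m(H)\langle2k-m\rho_{H\cI}\rangle$, and there are no others. The K\"unneth formula gives
$$N:=\HH^*(Y_m;\cK)\cong\IH(M)^{\otimes m}=S_\emptyset,$$
where cohomological degrees exceed degrees in $S_\emptyset$ by $m\rk M$. Let $\eta_i\in\HH^{2m}(Y_m)$ be the pullback of the
class of a point in the $i^{\text{th}}$ sphere. The collapse $(S^2)^m\to S^{2m}$ has degree one, so $\eta_i$ acts on $N$
by $y_i\otimes\cdots\otimes y_i$. Therefore
$$\St_\emptyset(S)=N\Big/\sum_i\eta_iN\qquad\text{and}\qquad\Co_\emptyset(S)=\bigcap_i\ker\eta_i.$$
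The restriction map $N\to\HH^*(\cK_o)$ is surjective because $\HH^*_c(W;\cK)$ vanishes in odd degrees, and it kills each $\eta_iN$.
Both $\St_\emptyset(S)$ and $\HH^*(\cK_o)$ have dimension equal to the coefficient of $\ep_\emptyset$ in $x_\cI(1)^m$,
so they are isomorphic. The Verdier self-duality of $\cK$, up to shift, gives a perfect pairing on $N$ for which each $\eta_i$ is
self-adjoint. Taking transposes, we find that the costalk of $\cK$ at $o$ maps isomorphically onto $\Co_\emptyset(S)$.

The map that we want is thus $\Co_\emptyset(S)\to\St_\emptyset(S)$. For $T_m(\emptyset)$, this map is an isomorphism.
For $T_m(H)$ with $H\neq\emptyset$, it is zero, since the costalk lies in positive degrees and the stalk in negative degrees.
Its image therefore has Poincar\'e polynomial $c_\emptyset(t)$, with $t$ in cohomological degree 2.

The corresponding map for $\cK'$ vanishes by the degree conditions that define $\IC_m(H)$. We may therefore choose a graded subspace
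of the costalk of $\cK''$ that maps isomorphically onto this image. By adjunction, it splits off from $\cK''$ as a sum of skyscraper sheaves:
$$\cK''\cong\big(c_\emptyset(t)\cdot\IC_m(\emptyset)\big)\oplus\cJ.$$
The complex $\cJ$ is even, it agrees with $\IC_m(\cI)$ on $W$, and its character is $x_\cI(t^m)$.
In particular, its stalk at $o$ has Poincar\'e polynomial $P_M(t^m)$.

Finally, Theorem \ref{tilting} shows that the costalk $\Co_\emptyset(S)$ of $\cK$ has Poincar\'e polynomial
$$\sum_Hc_H(t)\,t^{m\rk H}P_{\emptyset H}(t^{-m}).$$
By Verdier duality, the terms with $H\neq\cI$ are the contributions of the summands that we have removed.
The costalk of $\cJ$ at $o$ thus has Poincar\'e polynomial $t^{m\rk M}P_M(t^{-m})$.
Since $\deg P_M(t)<\frac12\rk M$, the stalk of $\cJ$ lies in degrees less than $m\rk M$ and its costalk in degrees greater than $m\rk M$.
We conclude that $\cJ\cong\IC_m(\cI)$, which completes the induction.
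\end{proof}

\end{document}
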